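\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exm}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Gr{\mathbf{G}}
\def\M{\mathsf{M}}
\def\Prob{\mathbb{P}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\supp{\mathrm{supp}\,}
\newcommand{\sm}[1]{\langle #1\rangle}

\title{Sharp growth and sum--product bounds\\ for the additive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation
\end{center}

{\it\small
Let $A$ be a finite subset of an abelian group whose largest $k$--dissociated subset has size $d\ge(1+\eps)\log_{k+1}|A|$. We prove that $|nA|\ge\binom{\lfloor cd\rfloor+n-1}{n-1}|A|$ for all $n\le kd$, where $c=c(\eps)>0$. This is optimal up to the value of $c$, and it removes the logarithmic losses from results of Sanders, Schoen and Shkredov. We also find the exact trade--off, up to constants, between the additive and the multiplicative dimension of a set of integers. In particular, one of them is always $\Omega(\log|A|\cdot\log\log|A|)$. This bound is attained, and it is false for real numbers.
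}

\section{Introduction}

\subsection{Dimensions and the growth of sumsets}

A finite subset $\Lambda$ of an abelian group $\Gr$ is {\it $k$--dissociated} if the equation $\sum_{\la\in\Lambda}u_\la\la=0$ has no nonzero solution in integers $|u_\la|\le k$. For a finite set $A\subseteq\Gr$ let $\dim_k(A)$ be the largest size of a $k$--dissociated subset of $A$. When $k=1$ we say {\it dissociated} and write $\dim(A)$.

Shkredov \cite[Theorem 1]{S} showed that a large dimension forces the sumsets $nA$ to grow, and he described the growth in three stages. With $d=\dim(A)$ and an absolute constant $C$, the first two are
\begin{align}
|nA|&\ge|A|\left(\frac{d}{C\log|A|}\right)^{n-1}&&\mbox{for } n\le C^{-1}\log|A|\,,\label{f:old1}\\
|nA|&\ge\left(\frac{d}{4n}\right)^{n-1}&&\mbox{for } C^{-1}\log|A|\le n\le d/4\,.\label{f:old2}
\end{align}
The third says that $|nA|\ge\exp(C^{-1}d_k\log d_k)$ for $n=d_k^2\log d_k$, where $d_k=\dim_k(A)$ and $k=d\log d$. Our first result is a single estimate, of the right order in all three stages.

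\begin{theorem}\label{t:growth}
For every $\eps\in(0,1]$ there is $c=c(\eps)>0$ with the following property. Let $A$ be a finite nonempty subset of an abelian group, let $k$ be a positive integer, and suppose that
\begin{equation}\label{cond:main}
d:=\dim_k(A)\ge(1+\eps)\log_{k+1}|A|\,.
\end{equation}
Then
\begin{equation}\label{f:main}
|nA|\ge\binom{\lfloor cd\rfloor+n-1}{n-1}\,|A|\qquad\mbox{for all } 1\le n\le kd\,.
\end{equation}
Also,
\begin{equation}\label{f:main2}
|nA|\ge|A|\left(\frac{cd}{n-1}\right)^{n-1}\qquad\mbox{for all } n\ge2\,.
\end{equation}
\end{theorem}

Thus $\log|A|$ in the denominator of \eqref{f:old1} can be replaced by $n$; note that \eqref{f:old1} is trivial unless \eqref{cond:main} holds. Under \eqref{cond:main}, estimate \eqref{f:old2} gains the factor $|A|$ at the cost of the constant $4$. The third stage gains the same factor, and it is reached already at $n=d_k^{1+\delta}$ for any fixed $\delta>0$.

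Example \ref{exm:sharp} below gives sets of essentially arbitrary size and dimension for which \eqref{f:main} holds in the opposite direction with $c=1$. It also shows that one cannot take $\eps=0$. One may view \eqref{f:main} as the counterpart, for dissociated sets, of Freiman's lemma and of its extension to higher sumsets by Matolcsi and Ruzsa \cite{MR}.

The case $n=2$ of \eqref{f:main2} is the following statement.

\begin{corollary}\label{c:doubling}
Let $A$ be a finite nonempty subset of an abelian group with $|A+A|\le K|A|$. Then for all $k\ge1$ and $\eps\in(0,1]$ one has
\[
\dim_k(A)\le(1+\eps)\log_{k+1}|A|+O_\eps(K)\,.
\]
\end{corollary}

Sanders proved that $\dim(A)\ll K\log|A|$ (see \cite[Theorem 1]{SS}), and Schoen and Shkredov \cite{SS} obtained $\dim(A)\ll\log|A|+K(\log K)^8\log\log|A|$. Refinements for $\dim_k(A)$, again with powers of $\log K$, are in \cite[Section 3]{S}. In groups of bounded exponent, a bound linear in $K$ follows from Ruzsa's conjecture on the size of the subgroup generated by $A$; see \cite{GT,EL} for prime exponent, and \cite{JKR} and the references there for the general case. Corollary \ref{c:doubling} needs no assumption on the group.

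The main step in the proof is Proposition \ref{p:key}. It finds a positive proportion of a dissociated set whose combinatorial cube meets every translate of $A$ in at most $K^{O(1)}$ points. A related phenomenon for affine dimension in $\R^d$, expressed through additive energy, was found by Mudgal, Schildkraut and Zakharov \cite{MSZ}.

\subsection{The sum--product phenomenon}

For a finite set $A\subset\R$ let $\dim^+(A)$ be its dimension in $(\R,+)$, and let $\dim^\times(A)$ be the dimension of $A\setminus\{0\}$ in $(\R^*,\times)$. By \cite[Theorem 6]{S}, every finite $A\subset\Z$ satisfies
\[
\max\{\dim^+(A),\dim^\times(A)\}\gg\log|A|\cdot\sqrt{\frac{\log\log|A|}{\log\log\log|A|}}\,,
\]
and there are sets for which the maximum is $O(\log|A|\cdot\log\log|A|)$. The lower bound comes from a low--energy decomposition for sums and products of $s$ terms. Mudgal \cite{Mudgal} has since raised the saving in such decompositions to $\log s/\log\log s$. That saving is optimal in general (see \cite{PZ,S}), so this route cannot be expected to give more than $\log|A|\cdot\log\log|A|/\log\log\log|A|$. We close the gap by a different method, and we also determine how the two dimensions trade against each other.

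\begin{theorem}\label{t:sp}
Let $A\subset\Q$ be a finite set, $|A|\ge4$. Let $\delta$ be the smaller and $\Delta$ the larger of the numbers $\dim^+(A)$, $\dim^\times(A)$. Then
\begin{equation}\label{f:sp}
\delta\log\left(1+\frac{\Delta}{\delta}\right)\gg\log|A|\cdot\log\log|A|\,.
\end{equation}
In particular,
\begin{equation}\label{f:sp_max}
\max\{\dim^+(A),\dim^\times(A)\}\gg\log|A|\cdot\log\log|A|\,.
\end{equation}
\end{theorem}

Write $L=\log|A|$. By \eqref{f:sp}, if one dimension is at most $u^{-1}L\log L$ with $u$ large, then the other is at least $e^{\Omega(u)}L\log L$. Both dimensions are always $\Omega(L)$, so the relevant range is $u\ll\log L$. The next result shows that the trade--off is sharp in this range, in both directions, and that it depends on the arithmetic of $\Q$.

\begin{theorem}\label{t:examples}
{\rm(a)} For all integers $2\le h\le s$ there are sets $A_1,A_2$ of positive integers with $h^s\le|A_1|,|A_2|\le(eh)^s$ and
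\[
\dim^\times(A_1),\ \dim^+(A_2)\ll s\log s\,,\qquad\dim^+(A_1),\ \dim^\times(A_2)\ll hs\log s\,.
\]
For these sets the two sides of \eqref{f:sp} have the same order.

{\rm(b)} There are arbitrarily large sets $A\subset\R$ with
\[
\max\{\dim^+(A),\dim^\times(A)\}\ll\log|A|\cdot\frac{\log\log|A|}{\log\log\log|A|}\,.
\]
\end{theorem}

Part (a) uses variants of the Erd\H{o}s--Szemer\'edi example \cite{ES}, as does \cite{S}. Part (b) is a quick consequence of the construction of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}. We do not know whether (b) is sharp.

The proof of Theorem \ref{t:sp} is independent of Theorem \ref{t:growth}. Following Chang \cite{Chang} and P\'alv\"olgyi and Zhelezov \cite{PZ}, we split $A$ according to $p$--adic valuations. The new ingredient is Lemma \ref{l:gain}, which shows that a split at a large prime is worth $\log L$ units of dimension rather than one.

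\section{Definitions and preliminaries}

Throughout, $\Gr$ is a discrete abelian group, $\log$ is the logarithm to base $2$, and $\ll$, $\gg$ are the Vinogradov symbols. We write $nA$ for the $n$--fold sumset (with $0A=\{0\}$) and $n\cdot A=\{na:a\in A\}$. The dual group $\widehat{\Gr}$ and its closed subgroups carry their Haar probability measures.

For a finite set $\Lambda\subseteq\Gr$ and $v\in\Z^\Lambda$ put $\sm{v}=\sum_{\la\in\Lambda}v_\la\la$. We identify a subset of $\Lambda$ with its characteristic vector. The {\it combinatorial cube} of $\Lambda$ is $Q(\Lambda)=\{\sm{S}:S\subseteq\Lambda\}$. If $\Lambda$ is $k$--dissociated, then the sums $\sm{v}$ with $v\in\{0,\dots,k\}^\Lambda$ are distinct. If $\Lambda$ is a maximal dissociated subset of $A$, then $A\subseteq Q(\Lambda)-Q(\Lambda)$, and so
\begin{equation}\label{f:trivial}
|A|\le3^{\dim(A)}\,.
\end{equation}

We use the following standard consequence of the Pl\"unnecke--Ruzsa inequality and Ruzsa's covering lemma, see \cite{TV}.

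\begin{lemma}\label{l:cover}
Let $|A+A|\le K|A|$ and $B=A-A$. Then $|B|\le K^2|A|$, and $2B\subseteq B+X$ for a set $X$ with $|X|\le K^5$.
\end{lemma}

We also need Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lovasz}.

\begin{theorem}\label{t:KK}
Let $\mathcal F$ be a family of $\ell$--element sets with $|\mathcal F|=\binom{y}{\ell}$, where $y\ge\ell$ is real, and let $1\le j\le\ell$. Then the family $\partial^j\mathcal F$ of all $(\ell-j)$--element subsets of members of $\mathcal F$ has size at least $\binom{y}{\ell-j}$.
\end{theorem}

The last tool is a well--known Littlewood--Offord estimate.

\begin{lemma}\label{l:LO}
Let $b_1,\dots,b_N\in\Gr$ have orders at least $P$ (possibly infinite), and let $\xi_1,\dots,\xi_N$ be independent and uniform in $\{0,1\}$. Then $\Prob(\sum_i\xi_ib_i=0)\le P^{-1}+N^{-1/2}$.
\end{lemma}
\begin{proof}
By Fourier inversion and H\"older's inequality, the probability is at most $\max_i\int|(1+\gamma(b_i))/2|^N\,d\gamma$. Here $\gamma(b_i)$ is uniform either on the circle or on the $r$th roots of unity for some $r\ge P$. Since $\cos\pi x\le e^{-\pi^2x^2/2}$ for $|x|\le1/2$, the integral is at most $P^{-1}+\int_\R e^{-N\pi^2x^2/2}dx\le P^{-1}+N^{-1/2}$.
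\end{proof}

\section{The growth of higher sumsets}

We begin with the examples showing that Theorem \ref{t:growth} is sharp.

\begin{exm}\label{exm:sharp}
$1)$ Let $N\ge2$, $r\ge1$ and
\[
A=\{0,e_0,2e_0,\dots,(N-1)e_0\}\cup\{e_1,\dots,e_r\}\subset\Z^{r+1}\,.
\]
Then $|A|=N+r$, and $d=\dim_k(A)$ satisfies $r+1\le d\le r+O(1+\log_{k+1}N)$. Sorting the elements of $nA$ by the number $i$ of summands taken from $\{e_1,\dots,e_r\}$, we get
\begin{align*}
|nA|&\le\sum_{i=0}^n\big((n-i)(N-1)+1\big)\binom{r+i-1}{i}\\
&=(N-1)\binom{r+n}{n-1}+\binom{r+n}{n}\le\binom{d+n-1}{n-1}|A|\,.
\end{align*}

$2)$ The set $A=\Gr=(\Z/(k+1)\Z)^d$ has $\dim_k(A)=\log_{k+1}|A|$ and does not grow. In the same group the set $\{0,e_1,\dots,e_d\}$ stops growing at $n=kd$.
\end{exm}

For a finite set $B\subseteq\Gr$ and a dissociated set $T$ put
\[
\M_B(T)=\max_{x\in\Gr}|B\cap(x+Q(T))|\,.
\]
This quantity is monotone in $B$ and in $T$, and it does not change when $B$ is translated.

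\begin{proposition}\label{p:key}
For every $\eta\in(0,1)$ there are $c_0>0$ and a positive integer $C_0$ with the following property. Let $|A+A|\le K|A|$, where $K\ge2$. Let $\Lambda\subseteq\Gr$ be a $k$--dissociated set of size $d$, and suppose that $|A|\le(k+1)^{(1-\eta)d}$. Then there is $T\subseteq\Lambda$ such that
\[
|T|\ge c_0d\qquad\mbox{and}\qquad\M_A(T)\le K^{C_0}\,.
\]
\end{proposition}

Call a set $T$ {\it $(Y,w)$--short} if every $u\in\{0,\pm1\}^T$ with $\sm{u}\in Y$ has $|\supp u|\le w$. The first lemma will produce a large short subset of $\Lambda$. Its proof is an iterated rounding in the spirit of Beck and Fiala \cite{BF}.

\begin{lemma}\label{l:round}
Let $0\in Y=-Y\subseteq\Gr$, let $\Lambda\subseteq\Gr$ have size $d\ge1$, let $N\ge3$ be an integer, and let $w>0$. Suppose that no $T\subseteq\Lambda$ with $|T|\ge d/N$ is $(Y,w)$--short. Then
\[
Q(\Lambda)\subseteq mY+\Sigma\,,\qquad\mbox{where}\quad m=\lfloor2Nd/w\rfloor\quad\mbox{and}\quad|\Sigma|\le N^{6d/N}\,.
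\]
\end{lemma}
\begin{proof}
For $v\in\{0,\dots,N\}^\Lambda$ put $\Psi(v)=\sum_\la v_\la(2N-v_\la)\ge0$ and $T(v)=\{\la:0<v_\la<N\}$. Start from any $v\in\{0,1\}^\Lambda$, so that $\Psi(v)\le2Nd$.

If $|T(v)|\ge d/N$, choose $u\in\{0,\pm1\}^\Lambda$ supported on $T(v)$ with $\sm{u}\in Y$ and $|\supp u|>w$. Both vectors $v\pm u$ lie in $\{0,\dots,N\}^\Lambda$, and
\[
\tfrac12\big(\Psi(v+u)+\Psi(v-u)\big)=\Psi(v)-|\supp u|\,.
\]
Replace $v$ by the one with the smaller value of $\Psi$, and repeat. Each step lowers $\Psi$ by more than $w$ and changes $\sm{v}$ by an element of $Y$. Hence the process stops after at most $m$ steps.

The final vector has fewer than $d/N$ coordinates strictly between $0$ and $N$. It has at most $2d/N$ coordinates equal to $N$, since each of them contributes $N^2$ to $\Psi$. So we can take for $\Sigma$ the set of all $\sm{v}$ with $v\in\{0,\dots,N\}^\Lambda$ and $|\supp v|\le3d/N$. Its size is at most $(eN/3)^{3d/N}N^{3d/N}\le N^{6d/N}$.
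\end{proof}

If $B=-B$ and $T$ is $(2B,w)$--short, then $B$ meets each translate of $Q(T)$ inside a Hamming ball of radius $w$, which has about $(|T|/w)^w$ points. The second lemma replaces this count by $O(1)^w$. It uses the planting argument, which appears in a similar role in the proof of the spread lemma in \cite{MNSZ}.

\begin{lemma}\label{l:plant}
Let $B=-B$ be a finite nonempty set with $2B\subseteq B+X$. Let $T$ be dissociated and $(2B,w)$--short. Then $\M_B(T)\le9\cdot16^w|X|$.
\end{lemma}
\begin{proof}
Put $M=\M_B(T)$ and choose $x$ such that $\mathcal F=\{S\subseteq T:x+\sm{S}\in B\}$ has $M$ members. Fix $S_0\in\mathcal F$ and let $\mathcal E=\{S\triangle S_0:S\in\mathcal F\}$. Since $\sm{S}-\sm{S_0}\in2B$, all members of $\mathcal E$ have size at most $w$. For $V\subseteq T$ let $\nu(V)$ be the number of members of $\mathcal E$ contained in $V$.

Let $R\subseteq T$ and $E_0\in\mathcal E$. For the sets $S\in\mathcal F$ with $S\triangle S_0\subseteq R\cup E_0$ there are at most $2^w$ possibilities for $S\setminus R$. Sets with the same $S\setminus R$ give distinct points of $B$ in one translate of $Q(R)$. Therefore
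\begin{equation}\label{f:plant1}
\M_B(R)\ge2^{-w}\nu(R\cup E_0)\,.
\end{equation}
Now choose $R\subseteq T$ and $E_0\in\mathcal E$ uniformly and independently. For every $V\subseteq T$,
\[
\Prob(R\cup E_0=V)=\frac1M\sum_{E\in\mathcal E,\,E\subseteq V}2^{|E|-|T|}\le\frac{2^w\nu(V)}{M\,2^{|T|}}\,.
\]
Summing over all $V$ with $\nu(V)\le2^{-w}M/3$ and using \eqref{f:plant1}, we see that $\M_B(R)>4^{-w}M/3$ with probability at least $2/3$. The same is true of $T\setminus R$. So there is $R$ for which both inequalities hold.

Since $T$ is dissociated, the sum $Q(R)+Q(T\setminus R)=Q(T)$ is direct. Hence
\[
(4^{-w}M/3)^2\le\M_B(R)\,\M_B(T\setminus R)\le\M_{2B}(T)\le|X|\,M\,,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Put $\kappa=\log K\ge1$. If $\kappa\ge\eta d/100$, then $T=\Lambda$ works, because $2^d\le K^{100/\eta}$. So let $\kappa<\eta d/100$. Take $B$ and $X$ from Lemma \ref{l:cover}. Choose $N=N(\eta)\ge3$ with $6N^{-1}\log N\le\eta/10$, and put $w=200N\kappa/\eta$.

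Suppose that no $T\subseteq\Lambda$ with $|T|\ge d/N$ is $(2B,w)$--short. Lemma \ref{l:round} gives
\[
Q(\Lambda)\subseteq2mB+\Sigma\,,\qquad m\kappa\le\eta d/100\,,\qquad\log|\Sigma|\le\eta d/10\,.
\]
Define $Y_0=\{0\}$ and $Y_{i+1}=2mB+2\cdot Y_i$. As in Bukh's work on sums of dilates \cite{Bukh}, we cover $Y_i$ by few translates of $B$. If $Y_i\subseteq B+X_i$, then
\[
Y_{i+1}\subseteq(2m+2)B+2\cdot X_i\subseteq B+(2m+1)X+2\cdot X_i\,.
\]
By induction, $|Y_i|\le|X|^{(2m+1)i}|B|$.

Let $j=\lceil\log(k+1)\rceil\le2\log(k+1)$. Expanding the coordinates of $v\in\{0,\dots,k\}^\Lambda$ in base $2$, we see that the $(k+1)^d$ distinct sums $\sm{v}$ lie in
\[
\sum_{i<j}2^i\cdot Q(\Lambda)\subseteq Y_j+\sum_{i<j}2^i\cdot\Sigma\,.
\]
Thus $(k+1)^d\le K^2|A|\big(K^{5(2m+1)}|\Sigma|\big)^j$. We insert the bound for $|A|$, take logarithms and divide by $\log(k+1)\ge1$. This gives
\[
\eta d\le12\kappa+20m\kappa+2\log|\Sigma|\le0.52\,\eta d\,,
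\]
a contradiction.

Hence some $T\subseteq\Lambda$ with $|T|\ge d/N$ is $(2B,w)$--short. The set $B$ contains a translate of $A$, so Lemma \ref{l:plant} yields $\M_A(T)\le9\cdot16^wK^5\le K^{9+800N/\eta}$.
\end{proof}

To pass from cubes to sumsets we average the Kruskal--Katona theorem over all translates.

\begin{lemma}\label{l:shadow}
Let $T$ be a dissociated set of size $2\ell$ and let $1\le j\le\ell$. Suppose that $\M_A(T)\le\binom{\ell+\tau}{\ell}$ for a positive integer $\tau$. Then
\[
|A+jT|\ge|A|\binom{\ell}{j}\binom{\tau+j}{j}^{-1}\,.
\]
\end{lemma}
\begin{proof}
For $x\in\Gr$ let $\mathcal F_x=\{S\subseteq T:|S|=\ell,\ x-\sm{S}\in A\}$. Since $-Q(T)$ is a translate of $Q(T)$, we have $|\mathcal F_x|\le\M_A(T)$. So a nonempty family $\mathcal F_x$ has size $\binom{y}{\ell}$ with $\ell\le y\le\ell+\tau$. By Theorem \ref{t:KK},
\[
\frac{|\partial^j\mathcal F_x|}{|\mathcal F_x|}\ge\frac{\ell(\ell-1)\cdots(\ell-j+1)}{(y-\ell+1)\cdots(y-\ell+j)}\ge\binom{\ell}{j}\binom{\tau+j}{j}^{-1}\,.
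\]
Every $R\in\partial^j\mathcal F_x$ satisfies $x-\sm{R}\in A+jT$. It remains to sum over $x$, using
\[
\sum_x|\mathcal F_x|=\binom{2\ell}{\ell}|A|\,,\qquad\sum_x|\partial^j\mathcal F_x|\le\binom{2\ell}{\ell-j}|A+jT|\le\binom{2\ell}{\ell}|A+jT|\,.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Put $\eta=\eps/4$, so that $|A|\le(k+1)^{(1-2\eta)d}$. Let $c_0,C_0$ be given by Proposition \ref{p:key}. All constants below depend only on $\eps$. Both estimates are trivial if $cd<1$, so we may assume that $d$ is large. Let $\Lambda\subseteq A$ be $k$--dissociated of size $d$, and put $\ell=\lfloor c_0d/2\rfloor\ge c_0d/4$. Whenever we apply Proposition \ref{p:key}, we shrink $T$ to have size exactly $2\ell$.

\medskip
{\it Step 1: proof of \eqref{f:main2}.} Let $j=n-1\ge1$ and $R=\ell/j$. We show that
\[
|nA|\ge\big(R/(9C_0^2)\big)^j|A|\,.
\]
This is clear if $R\le9C_0^2$ or if $|2A|>R^j|A|$. Otherwise Proposition \ref{p:key} with $K=R^j$ gives $T\subseteq\Lambda$ with $\M_A(T)\le R^{C_0j}$. For $\tau=2C_0j$ we have
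\[
\binom{\ell+\tau}{\ell}\ge\left(\frac{R}{2C_0}\right)^{2C_0j}\ge R^{C_0j}\,,\qquad\binom{\tau+j}{j}\le(9C_0)^j\,,\qquad\binom{\ell}{j}\ge R^j\,.
\]
Since $A+jT\subseteq nA$, the claim follows from Lemma \ref{l:shadow}. Thus \eqref{f:main2} holds with the constant $c_1=c_0/(36C_0^2)$.

\medskip
{\it Step 2: a doubling estimate.} We claim that, with $c_2=c_0/(4C_0)$,
\begin{equation}\label{f:step2}
|2nA|\ge2^{c_2d}|nA|\qquad\mbox{whenever}\quad n\ge d\quad\mbox{and}\quad|nA|\le(k+1)^{(1-\eta)d}\,.
\end{equation}
Apply Proposition \ref{p:key} to the set $nA$ with $K=\max\{2,|2nA|/|nA|\}$, and fix $a\in A$. The set $nA$ contains the $\binom{2\ell}{\ell}\ge2^\ell$ points $(n-\ell)a+\sm{S}$ with $S\subseteq T$, $|S|=\ell$. Hence $2^\ell\le K^{C_0}$. As $d$ is large, this forces $K>2$ and proves \eqref{f:step2}.

\medskip
{\it Step 3: proof of \eqref{f:main}.} Let $c\le c_1/6$, $m=\lfloor cd\rfloor$, $j=n-1$ and $j_0=\lfloor c_1d/6\rfloor\ge c_1d/12$. We may assume that $m,j\ge1$. If $j\le j_0$, then
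\[
\binom{m+j}{j}\le\left(\frac{e(m+j)}{j}\right)^j\le\left(\frac{c_1d}{j}\right)^j,
\]
and Step 1 applies. Now let $j_0<n\le kd$. We claim that
\begin{equation}\label{f:step3}
|nA|\ge(1+n/d)^{c_3d}|A|\,,\qquad\mbox{where}\quad c_3=\min\{c_1/12,\ \eta,\ c_2/3\}\,.
\end{equation}
If $n\le2d$, then Step 1 gives $|nA|\ge|(j_0+1)A|\ge6^{j_0}|A|$, which suffices. If $|nA|>(k+1)^{(1-\eta)d}$, then $|nA|\ge(k+1)^{\eta d}|A|$, which suffices because $n\le kd$. In the remaining case put $r=\lfloor\log(n/d)\rfloor\ge1$ and apply \eqref{f:step2} at $d,2d,\dots,2^{r-1}d$. We get $|nA|\ge2^{c_2dr}|A|$, while $1+n/d\le2^{3r}$. This proves \eqref{f:step3}.

Finally, the function $x\mapsto(e(1+n/x))^x$ is increasing, so
\[
\binom{m+j}{j}\le\big(e(1+n/m)\big)^m\le\left(\frac ec\left(1+\frac nd\right)\right)^{cd}.
\]
Here $1+n/d\ge1+c_1/12$, and $(e/c)^c\to1$ as $c\to0$. So the right--hand side is at most $(1+n/d)^{c_3d}$ once $c$ is small enough.
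\end{proof}

\section{Additive dimension and random walks}

In this section we introduce a quantity which is bounded by the dimension and which behaves well under splitting. We start with a count of subset sums. The device of taking least representations is standard, see, e.g., \cite{NR}.

\begin{lemma}\label{l:subsets}
Let $d$ be a positive integer, let $\dim(E)\le d$, and let $a_1,\dots,a_N\in E$, with repetitions allowed. Then there are at most $(e(1+N/d))^{2d}$ distinct sums $\sum_{i\in I}a_i$. Consequently, the set $E\times\{1\}\subseteq\Gr\times\Z$ has dimension $O(d)$.
\end{lemma}
\begin{proof}
Order $\Z_{\ge0}^N$ first by $\|v\|_1$ and then lexicographically. This is a well--ordering compatible with addition. For each subset sum take the least $v$ such that $\sum_iv_ia_i$ equals it. Then $\|v\|_1\le N$.

Suppose that two distinct sets $J,J'\subseteq\supp v$ have the same sum, and that $1_{J'}$ precedes $1_J$. Then $v-1_J+1_{J'}$ is a smaller representation, which is impossible. So the elements $a_i$, $i\in\supp v$, are distinct and form a dissociated set, whence $|\supp v|\le d$. There are $\binom Ni$ vectors with $\|v\|_1\le N$ and a given support of size $i$. Thus the number of sums is at most
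\[
\sum_{i\le d}\binom Ni^2\le\binom{N+d}{d}^2\le(e(1+N/d))^{2d}\,.
\]
If $N$ elements of $E\times\{1\}$ are dissociated, then $2^N\le(N+1)(e(1+N/d))^{2d}$, and so $N\ll d$.
\end{proof}

Let $\mu:\Gr\to[0,\infty)$ be finitely supported, with total mass $t>0$. Let $S_\mu$ be the sum of a Poisson number, with mean $t$, of independent steps. Each step is $\pm a$, where $a$ has distribution $\mu/t$ and the sign is uniform. Then
\[
\mathbb E\,\gamma(S_\mu)=e^{-\psi_\mu(\gamma)}\,,\qquad\mbox{where}\quad\psi_\mu(\gamma)=\sum_a\mu(a)\big(1-\mathrm{Re}\,\gamma(a)\big)\,.
\]
Put
\[
Z(\mu)=\Prob(S_\mu=0)=\int_{\widehat{\Gr}}e^{-\psi_\mu(\gamma)}\,d\gamma\,,
\]
and for a finite nonempty set $E\subseteq\Gr$ define
\[
\Phi_t(E)=\sup\{-\ln Z(\mu)\ :\ \supp\mu\subseteq E,\ \mu\mbox{ has mass }t\}\,.
\]
This quantity is nonnegative and monotone in $E$.

\begin{lemma}\label{l:upper}
Let $d$ be a positive integer, $\dim(E)\le d$ and $t=1000d$. Then $\Phi_t(E)\le18d$.
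\end{lemma}
\begin{proof}
The variable $S_\mu$ has the same distribution as $\sum_{i\le N}(\xi_i-\xi_i')a_i$. Here $N$ is Poisson with mean $2t$, the $a_i$ have distribution $\mu/t$, the $\xi_i,\xi_i'$ are uniform in $\{0,1\}$, and all are independent. Fix $N$ and the $a_i$. By Lemma \ref{l:subsets} and the Cauchy--Schwarz inequality, two independent random subset sums coincide with probability at least $(e(1+N/d))^{-2d}$. This function of $N$ is convex, so Jensen's inequality gives $Z(\mu)\ge(2001e)^{-2d}\ge e^{-18d}$.
\end{proof}

Adding to a set an element outside the subgroup it generates raises its dimension by at least one. For $\Phi_t$ the corresponding gain is logarithmic, provided that the new elements have large order modulo the subgroup.

\begin{lemma}\label{l:gain}
Let $L$ be larger than a suitable absolute constant, let $t\ge L$, and let $q$ be an even integer with $\sqrt L\le q\le2\sqrt L$. Let $E=E'\sqcup E''$ be a partition of a finite set into nonempty parts, and let $H$ be a subgroup of $\Gr$. Suppose that $E'\subseteq H$, that every element of $E''$ has order at least $\sqrt L$ in $\Gr/H$, and that $\Phi_t(E)\le t/20$. Then
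\[
\Phi_t(E)\ge\left(1-\frac1q\right)\Phi_t(E')+\frac1q\,\Phi_t(E'')+\frac{\ln L}{20}\,.
\]
\end{lemma}
\begin{proof}
Take $\mu'$, $\mu''$ of mass $t$ supported on $E'$, $E''$ respectively, and put $\mu=(1-1/q)\mu'+\mu''/q$. Let $S_1,\dots,S_q$ be independent copies of $S_{\mu''/q}$. Their sum is distributed as $S_{\mu''}$. Define
\[
g(\gamma)=\int_{H^\perp}e^{-\psi_{\mu''}(\gamma\chi)/q}\,d\chi=\mathbb E\big(\gamma(S_1)1_H(S_1)\big)\,.
\]
The first expression shows that $g>0$. The second shows that
\[
I:=\int g^q\,d\gamma=\Prob(S_1+\dots+S_q=0\mbox{ and }S_1,\dots,S_q\in H)\,.
\]
The function $\psi_{\mu'}$ is invariant under $H^\perp$. Hence, by H\"older's inequality,
\begin{equation}\label{f:holder}
Z(\mu)=\int e^{-(1-1/q)\psi_{\mu'}}g\,d\gamma\le Z(\mu')^{1-1/q}\,I^{1/q}\,.
\end{equation}

To estimate $I$, we generate each pair $(S_{2i-1},S_{2i})$, $1\le i\le q/2$, in two stages. First we draw $N_i$ steps, where $N_i$ is Poisson with mean $2t/q$. Then we give each step to $S_{2i-1}$ or to $S_{2i}$ by tossing a fair coin. The first stage determines the total $S_1+\dots+S_q$. Conditionally on it, the events $S_{2i-1}\in H$ are independent. If $N_i\ge t/q\ge\sqrt L/2$, then Lemma \ref{l:LO}, applied in $\Gr/H$, bounds the conditional probability of the $i$th event by $\rho:=3L^{-1/4}$.

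Let $\mathcal B$ be the event that $N_i<t/q$ for at least $q/4$ indices $i$. We have shown that
\[
I\le\rho^{q/4}Z(\mu'')+\Prob(\mathcal B)\,.
\]
By Chernoff's bound, $\Prob(N_i<t/q)\le(2/e)^{t/q}\le e^{-0.3t/q}$. Also $Z(\mu'')\ge e^{-t/20}$ by assumption. Therefore
\[
\Prob(\mathcal B)\le2^{q/2}e^{-0.075t}\le2^{q/2}e^{-t/40}Z(\mu'')\le\rho^{q/4}Z(\mu'')\,,
\]
where the last inequality holds because $t\ge L$, $q\le2\sqrt L$ and $L$ is large. Now \eqref{f:holder} gives
\[
Z(\mu)\le2^{1/q}\rho^{1/4}Z(\mu')^{1-1/q}Z(\mu'')^{1/q}\,.
\]
For large $L$ we have $2^{1/q}\rho^{1/4}\le L^{-1/20}$. Taking logarithms, and then suprema over $\mu'$ and $\mu''$, completes the proof.
\end{proof}

\section{The sum--product theorem for dimensions}

We write $v_p$ for the $p$--adic valuation on $\Q$, with $v_p(0)=+\infty$.

\medskip
\begin{proof}[Proof of Theorem \ref{t:sp}]
Put $L=\log|A|$, $d^+=\dim^+(A)$ and $d^\times=\dim^\times(A)$. We may assume that $L$ is large. By \eqref{f:trivial} we have $\delta\ge L/2$. So \eqref{f:sp} is immediate if $\Delta/\delta>L^{1/5}$ or if $\delta>L^{3/2}$. From now on
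\begin{equation}\label{f:range}
\Delta/\delta\le L^{1/5}\qquad\mbox{and}\qquad\Delta\le L^2\,.
\end{equation}

{\it Step 1: removing small primes.} Nonzero rationals with distinct $p$--adic valuations are additively dissociated. Hence each $v_p$ takes at most $d^+\le L^2$ values on $A\setminus\{0\}$. It follows that there is $A'\subseteq A\setminus\{0\}$ on which the sign and all $v_p$ with $p<\sqrt L$ are constant, and such that
\[
|A'|\ge\frac{|A|-1}{2L^{2\sqrt L}}\ge2^{L/2}\,.
\]

{\it Step 2: two potentials.} Let $\Gr_1=(\Q,+)$ and $\Gr_2=\Q^*\times\Z$. Embed $A'$ in these groups by $\varphi_1(a)=a$ and $\varphi_2(a)=(a,1)$. Put $d_1=d^+$. By Lemma \ref{l:subsets} there is an integer $d_2$ with $d^\times\le d_2\ll d^\times$ and $\dim\varphi_2(A')\le d_2$. Put $t_i=1000d_i\ge L$. For nonempty $E\subseteq A'$ define
\[
f_i(E)=\frac{40}{\ln L}\,\Phi_{t_i}(\varphi_i(E))\quad(i=1,2)\,,\qquad\sigma(E)=\dim\varphi_1(E)+\dim\varphi_2(E)\,.
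\]
These functions are nonnegative and monotone. By Lemma \ref{l:upper} we have $\Phi_{t_i}(\varphi_i(E))\le t_i/20$ and
\begin{equation}\label{f:potentials}
f_i(E)\le\frac{720d_i}{\ln L}\,,\qquad\sigma(E)\le D:=d_1+d_2\ll L^2\,.
\end{equation}

{\it Step 3: splitting.} Let $E\subseteq A'$ and $|E|\ge2$. There is a prime $p\ge\sqrt L$ such that $v_p$ is not constant on $E$. Let $v$ be its minimum on $E$, and put
\begin{align*}
E_1&=\{a\in E:v_p(a)>v\}\,,&H_1&=\{x\in\Gr_1:v_p(x)>v\}\,,\\
E_2&=\{a\in E:v_p(a)=v\}\,,&H_2&=\{(x,n)\in\Gr_2:v_p(x)=nv\}\,.
\end{align*}
For $i=1,2$ the set $H_i$ is a subgroup containing $\varphi_i(E_i)$. The elements of $\varphi_1(E_2)$ have order $p$ modulo $H_1$, and the elements of $\varphi_2(E_1)$ have infinite order modulo $H_2$. A dissociated subset of $H_i$ remains dissociated when we add one element outside $H_i$. Therefore
\begin{equation}\label{f:sigma}
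\sigma(E_1),\ \sigma(E_2)\le\sigma(E)-1\,.
\end{equation}
Fix an even integer $q\in[\sqrt L,2\sqrt L]$. Lemma \ref{l:gain} gives
\[
f_i(E)\ge(1-1/q)f_i(E_i)+f_i(E_{3-i})/q+2\,.
\]
Hence for each $i=1,2$,
\begin{equation}\label{f:dichotomy}
f_i(E_i)\le f_i(E)-1\qquad\mbox{or}\qquad f_i(E_{3-i})\le f_i(E)-q\,.
\end{equation}

{\it Step 4: induction.} Put $\alpha_1=\ln(1+d^\times/d^+)$ and $\alpha_2=\ln(1+d^+/d^\times)$. Then $e^{-\alpha_1}+e^{-\alpha_2}=1$, and $\alpha_1,\alpha_2\ge L^{-1/4}$ by \eqref{f:range}. We claim that every nonempty $E\subseteq A'$ satisfies
\[
|E|\le W(E):=\exp\big(\alpha_1f_1(E)+\alpha_2f_2(E)+\sigma(E)/D\big)\,.
\]
This is clear for $|E|=1$. By induction it is enough to check that $W(E_1)+W(E_2)\le W(E)$ for the splitting of Step 3.

If the first alternative in \eqref{f:dichotomy} holds for both $i$, then $W(E_i)\le e^{-\alpha_i}W(E)$ for $i=1,2$, and we are done. Otherwise the second alternative holds for some $i$. Then
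\[
W(E_{3-i})\le e^{-\alpha_iq}W(E)\le\exp(-L^{1/4})W(E)\,,
\]
while $W(E_i)\le e^{-1/D}W(E)$ by \eqref{f:sigma}. Since $D\ll L^2$, we have $\exp(-L^{1/4})+e^{-1/D}\le1$ for large $L$. This proves the claim.

Taking $E=A'$ and using \eqref{f:potentials}, we obtain
\[
L\log L\ll\alpha_1d^++\alpha_2d^\times=\delta\ln\left(1+\frac\Delta\delta\right)+\Delta\ln\left(1+\frac\delta\Delta\right)\le\delta\ln\left(1+\frac\Delta\delta\right)+\delta\,.
\]
This gives \eqref{f:sp}. Estimate \eqref{f:sp_max} follows because $\delta\ln(1+\Delta/\delta)\le\Delta$.
\end{proof}

It remains to construct the examples.

\medskip
\begin{proof}[Proof of Theorem \ref{t:examples}]
(a) Let $p_1<p_2<\dots$ be the primes. Put
\[
A_1=\Big\{\prod_{i=1}^sp_i^{l_i}\ :\ 0\le l_i<h\Big\}\,,\qquad A_2=\Big\{\prod_{i\in I}p_i\ :\ I\subseteq\{1,\dots,hs\},\ |I|=s\Big\}\,.
\]
Then $|A_1|=h^s$ and $|A_2|=\binom{hs}{s}$. An additively dissociated $N$--element subset of $\{1,\dots,M\}$ satisfies $2^N\le NM+1$, so $N\ll\log2M$. Since $\log p_i\ll\log2i$ and $h\le s$, this gives $\dim^+(A_1)\ll hs\log s$ and $\dim^+(A_2)\ll s\log s$.

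Counting the possible exponent vectors of subset products, we see that a multiplicatively dissociated $N$--element subset of $A_1$ satisfies $2^N\le(Nh)^s$. For $A_2$ we get $2^N\le(N+1)^{hs}$. Hence $\dim^\times(A_1)\ll s\log s$ and $\dim^\times(A_2)\ll hs\log s$.

The left--hand side of \eqref{f:sp} increases with $\delta$ and with $\Delta$, so for both sets it is $O(s\log s\cdot\log h)$. The right--hand side has the same order.

\medskip
(b) We use \cite[Theorem 3.2 and Lemma 4.2]{BSSZ}, which give the following. There are $c>0$ and infinitely many integers $r$ such that for every $Y\ge2$ there is a finite set $A\subset\R$ with
\[
|A|\ge(cY)^r/Y\qquad\mbox{and}\qquad\max\{|nA|,|A^{(n)}|\}\le(ne^Y/c)^r\quad\mbox{for all }n\ge2\,.
\]
Here $A^{(n)}$ is the $n$--fold product set, and $A$ consists of units of a totally real field of degree $r$.

Take $Y=\log r$ with $r$ large. A subset of size $N\ge4$ which is dissociated for either operation has at least $2^{\lfloor N/2\rfloor}$ distinct sums, or products, of $\lfloor N/2\rfloor$ elements. Thus $2^{\lfloor N/2\rfloor}\le(Ne^Y/c)^r$, and so $N\ll r\log r$. On the other hand, $L=\log|A|\gg r\log\log r$, whence $L\log L/\log\log L\gg r\log r$. This completes the proof.
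\end{proof}

\end{document}
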